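\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\SSC}[1]{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}\vskip 0.3cm}
\newcommand{\pf}{\noindent{\it Proof} \, }
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cJ{{\cal J}}
\def\cK{{\cal K}}
\def\cG{{\cal G}}
\def\z{\boldsymbol{z}}
\def\bxi{\boldsymbol{\xi}}
\def\vt{\vartheta}
\def\ve{\varepsilon}

\begin{document}

\title{\bf Elliptic Determinantal Point Processes on a Torus \\
from Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori attached a doubly periodic point process on $\C$ to each of the seven
infinite families of irreducible reduced affine root systems, and proved that it
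is determinantal with an explicit theta-function kernel. We give a short proof
that uses nothing about theta functions except their defining series. Parseval's
identity identifies the one-particle space with a space of finite sequences.
This gives its dimension, the orthogonality relations and all the norms, and
antisymmetry then forces the weight to be a squared determinant. No determinant
evaluation, location of zeros or modular transformation is needed. We also
recover the seven partition functions from the heat equation, and the
infinite-particle limits from a sum over images.
\end{abstract}

\SSC{Introduction}

Let $0<L,W<\infty$ and $\Lambda=[0,L)\times i[0,W)\subset\C$. In \cite{Kat19},
Katori considered $N$ random points in $\Lambda$ whose weight is the squared
modulus of a Macdonald denominator \cite{Mac72}, multiplied by a factor which
makes it doubly periodic. There are seven types,
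\[
R_N=A_{N-1},\ B_N,\ B_N^\vee,\ C_N,\ C_N^\vee,\ BC_N,\ D_N,
\]
of which the first is the particle part of Forrester's plasma \cite{For06}.
The main theorem of \cite{Kat19} (Theorem 3.2; we use the numbering of the arXiv
version) states that all seven are {\it determinantal point processes} (DPPs),
and gives their correlation kernels. See \cite{KS22,Kat23} for later accounts.

The proof in \cite{Kat19} has three ingredients. The first is the list of seven
determinant evaluations of Rosengren and Schlosser \cite[Proposition 6.1]{RS06}.
These are equivalent to the Macdonald identities; they are proved by locating
zeros, applying Liouville's theorem, and computing a constant for each type. The
second is a list of orthogonality relations on horizontal lines, obtained as in
\cite{Kat18}, whose norms are again theta functions. The third is Jacobi's
imaginary transformation, by which these norms are integrated vertically.

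In the present paper all three are replaced by one identity. A theta function of
order $n$ has the form $\sum_m c_m e^{-\pi t m^2/n+2\pi i m\xi}$, $t=W/L$, where
$c_m$ is periodic or antiperiodic with period $n$, and its weighted norm over
$\Lambda$ is
\begin{equation}
\|f\|^2=\frac{LW}{\sqrt{2nt}}\sum_{m \bmod n}|c_m|^2 .
\label{eq:intro}
\end{equation}
Katori's functions correspond to sequences supported on one residue class or on
two opposite classes. Hence their orthogonality and their norms can be read off
from (\ref{eq:intro}). So can the fact that they {\it span} the relevant space,
and this makes determinant evaluations unnecessary: an antisymmetric function of
$N$ variables, which lies in an $N$-dimensional space as a function of each
variable, is a multiple of the determinant of a basis. The multiple cancels from
the probability law.

The tools are classical. The recurrence for $c_m$ is the textbook way to count
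theta functions \cite{Mum83}, and (\ref{eq:intro}) is the usual normalization of
the lowest Landau level on a torus; for that setting, which is type $A_{N-1}$,
see \cite{HR85,For06}. Even and odd combinations of these states are counted, for
periodic boundary conditions, in \cite{AKO08}. The proportionality in Lemma
\ref{lem:det} is \cite[Proposition 3.4]{RS06}. Deducing such a statement from the
dimension of a space of anti-invariants is an old idea (cf.\ \cite{Loo76}), and
the seven Macdonald identities are treated through theta functions of higher
order in \cite{Toh08}. The use of the heat equation to find powers of $\eta$ is
also old (cf.\ \cite{Feg78}), and the periodization formula (\ref{eq:images}) is
known in another gauge \cite[Corollary 2.5]{GHI09}. Our contribution is to
arrange these ideas into a single proof for the seven ensembles. None of the
results just quoted is assumed.

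The paper is organized as follows. In Section \ref{sec:pre} we define the
weights, prove (\ref{eq:intro}), and deduce the orthogonality. The main theorem
(Theorem \ref{thm:main}) is proved in Section \ref{sec:finite}. The rest is not
needed for it: Section \ref{sec:Z} evaluates the partition functions, and Section
\ref{sec:inf} derives the limit theorems of \cite{Kat19}. Section \ref{sec:rem}
contains concluding remarks, and Appendix \ref{sec:app} fixes the notation for
theta functions.

\SSC{Preliminaries}\label{sec:pre}

\subsection{The seven weights}

We write $z=x+iy$, $t=W/L$, $\tau=it$ and $\vt_\mu(v)=\vt_\mu(v;\tau)$. Let
$N\geq1$, with $N\geq2$ for type $D_N$ so that the order $n$ below is positive.
The types are specified by the following table, where $n$ is the number
${\cal N}$ of \cite{Kat19}.
\begin{equation}
\begin{array}{l|cc|ccc|l}
R_N & n & J(j) & a & b & \ve & \phi(v)\\ \hline
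A_{N-1} & N & j-1/2 & N-1 & 0 & & \\
B_N & 2N-1 & j-1 & 1 & 1 & -1 & \vt_1(v;\tau)\\
B_N^\vee & 2N & j-1 & 0 & 1 & -1 & \vt_1(2v;2\tau)\\
C_N & 2N+2 & j & 0 & 0 & -1 & \vt_1(2v;\tau)\\
C_N^\vee & 2N & j-1/2 & 1 & 0 & -1 & \vt_1(v;\tau/2)\\
BC_N & 2N+1 & j & 1 & 0 & -1 & \vt_1(v;\tau)\vt_0(2v;2\tau)\\
D_N & 2N-2 & j-1 & 0 & 0 & +1 & 1
\end{array}
\label{eq:table}
\end{equation}
Let $s=0$ for even $N$ and $s=3$ for odd $N$. For $\bxi\in\C^N$, put
\[
\Pi(\bxi)=\begin{cases}
\displaystyle \vt_s(\xi_1+\cdots+\xi_N)\prod_{j<k}\vt_1(\xi_k-\xi_j),
 & R_N=A_{N-1},\\[3mm]
\displaystyle \prod_{j=1}^N\phi(\xi_j)\prod_{j<k}\vt_1(\xi_k-\xi_j)\vt_1(\xi_k+\xi_j),
 & \mbox{otherwise}.
\end{cases}
\]
With $\omega(z)=e^{-\pi ny^2/(LW)}$, the weight and the partition function are
\[
Q(\z)=|\Pi(\z/L)|^2\prod_{j=1}^N\omega(z_j)^2,\qquad
Z=\frac1{N!}\int_{\Lambda^N}Q(\z)\,d\z ,
\]
where $dz=dx\,dy$. The kernels will be expressed by the functions
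\begin{equation}
M_j(z)=\begin{cases}
f_{J(j)}(z/L), & R_N=A_{N-1},\\
f_{J(j)}(z/L)+\ve f_{J(j)}(-z/L), & \mbox{otherwise},
\end{cases}
\label{eq:M}
\end{equation}
$1\leq j\leq N$, where $f_J(\xi)=e^{2\pi iJ\xi}\vt_{2-b}(J\tau+n\xi;n\tau)$.
These $Q$, $Z$ and $M_j$ are those of \cite{Kat19}.

\subsection{Parseval's identity}

Let $V=V(n,a,b)$ be the space of entire functions satisfying
\begin{equation}
f(\xi+1)=(-1)^af(\xi),\qquad f(\xi+\tau)=(-1)^be^{-\pi in(2\xi+\tau)}f(\xi),
\label{eq:V}
\end{equation}
with the Hilbert norm $\|f\|^2=\int_\Lambda|\omega(z)f(z/L)|^2dz$. By
(\ref{eq:V}),
\begin{equation}
\begin{array}{c}
\mbox{the shifts $z\to z+L$ and $z\to z+iW$ multiply $\omega(z)f(z/L)$}\\
\mbox{by $(-1)^a$ and $(-1)^be^{-2\pi inx/L}$, respectively.}
\end{array}
\label{eq:phase}
\end{equation}
Put
\[
e_m(\xi)=e^{-\pi tm^2/n+2\pi im\xi},\qquad h=\frac{LW}{\sqrt{2nt}} .
\]

\begin{lem}\label{lem:parseval}
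The elements of $V$ are exactly the series $f=\sum_{m\in\Z+a/2}c_me_m$ with
$c_{m+n}=(-1)^bc_m$. For such a series, $\|f\|^2=h\sum_{m\bmod n}|c_m|^2$.
\end{lem}
\pf The first condition in (\ref{eq:V}) says that $f$ has a Fourier expansion
$\sum c_me_m$ over $m\in\Z+a/2$. Since
$e^{\pi in(2\xi+\tau)}e_m(\xi+\tau)=e_{m+n}(\xi)$, the second says that
$c_{m+n}=(-1)^bc_m$. Such a sequence is bounded, so its series is entire. Next,
\[
\omega(z)e_m(z/L)=e^{-\pi nt(y/W+m/n)^2}e^{2\pi imx/L}.
\]
Parseval's identity in $x$ therefore gives
\[
\|f\|^2=LW\sum_{m\in\Z+a/2}|c_m|^2\int_{m/n}^{m/n+1}e^{-2\pi ntv^2}dv .
\]
As $m$ runs through a class modulo $n$, $|c_m|$ is constant and the intervals of
integration tile $\R$. Each class thus contributes $LW(2nt)^{-1/2}|c_m|^2$. \qed

\subsection{Orthogonality and completeness}

Let $H=V$ for type $A_{N-1}$, and let $H=\{f\in V:f(-\xi)=\ve f(\xi)\}$ otherwise.

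\begin{prop}\label{prop:basis}
The functions $\xi\mapsto M_j(L\xi)$, $1\leq j\leq N$, form an orthogonal basis of
$H$. Their squared norms are
\begin{equation}
h_j=\nu_j\,h\,e^{2\pi tJ(j)^2/n},
\label{eq:hj}
\end{equation}
where $\nu_j=1$ for type $A_{N-1}$. For the other types, $\nu_j=2$ if
$0<J(j)<n/2$, and $\nu_j=4$ if $J(j)\in\{0,n/2\}$.
\end{prop}
\pf Let $\cJ=\Z+(a+n)/2$. For $J\in\cJ$, the series (\ref{eq:theta}) gives
\[
E_J:=e^{-\pi tJ^2/n}f_J=i^b\sum_{k\in\Z}(-1)^{bk}e_{J+n(k-1/2)} .
\]
The coefficients have modulus one and occupy a single class modulo $n$. By Lemma
\ref{lem:parseval}, the $E_J$, $J\in\cJ/n\Z$, form an orthogonal basis of $V$ with
$\|E_J\|^2=h$. This settles type $A_{N-1}$.

For the other types we use $E_{J+n}=(-1)^bE_J$ and $E_J(-\xi)=(-1)^bE_{-J}(\xi)$.
They show that $V$ is the orthogonal sum of the reflection-invariant subspaces
${\rm span}(E_J,E_{-J})$, $J\in\cJ\cap[0,n/2]$. If $0<J<n/2$, this subspace is a
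plane. It meets $H$ in the line through $E_J(\xi)+\ve E_J(-\xi)$, which has
squared norm $2h$. If $J=0$ or $n/2$, it is the line through $E_J$, and $E_J$ has
parity $(-1)^b$ or $+1$, respectively. Then $E_J(\xi)+\ve E_J(-\xi)$ is $2E_J$ or
$0$, according as this line lies in $H$ or not.

Consequently $J=0$ must be discarded when $\ve\neq(-1)^b$, and $J=n/2$ when
$\ve=-1$. In each row of (\ref{eq:table}), what remains of $\cJ\cap[0,n/2]$ is
$\{J(1),\dots,J(N)\}$. \qed

We rescale this basis as follows. With $J=J(j)$, let
$F_j(\xi)=E_J(\xi)+\ve E_J(-\xi)$ if $\nu_j=2$, and $F_j=E_J$ otherwise.

\SSC{Elliptic Determinantal Point Processes}

\subsection{DPPs with finitely many points}\label{sec:finite}

\begin{lem}\label{lem:det}
There is a constant $c\neq0$ such that
$\Pi(\bxi)=c\det_{1\leq j,k\leq N}[F_j(\xi_k)]$.
\end{lem}
\pf The function $\Pi$ is antisymmetric and not identically zero. We check that it
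belongs to $H$ as a function of $\xi_1$, using (\ref{eq:quasi}).

For type $A_{N-1}$, the shift $\xi_1\to\xi_1+1$ gives the sign $(-1)^{N-1}$. The
shift $\xi_1\to\xi_1+\tau$ multiplies $\vt_1(\xi_k-\xi_1)$ by
$-e^{-\pi i(2\xi_1-2\xi_k+\tau)}$, and the factor $\vt_s$ by
$(-1)^{N-1}e^{-\pi i(2\sum_k\xi_k+\tau)}$. The product is
$e^{-\pi iN(2\xi_1+\tau)}$, as required. For the other types, note that the
parameters $(n,a,b)$ add under multiplication. Each
$\vt_1(\xi_k-\xi_1)\vt_1(\xi_k+\xi_1)$ is an even element of $V(2,0,0)$, while
$\phi$ lies in $V(n-2N+2,a,b)$ and has parity $\ve$.

Since $\dim H=N$, there are points $v_1,\dots,v_N$ and a basis $u_1,\dots,u_N$ of
$H$ with $u_j(v_k)=\delta_{jk}$. Interpolating in each variable and using
antisymmetry, we get
\[
\Pi(\bxi)=\sum_{j_1,\dots,j_N}\Pi(v_{j_1},\dots,v_{j_N})\prod_{k=1}^Nu_{j_k}(\xi_k)
=\Pi(v_1,\dots,v_N)\det[u_j(\xi_k)] .
\]
A change of basis finishes the proof. \qed

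Consider $N$ points in $\Lambda$ with joint density $Q/(N!Z)$, continued
periodically to $\C$. The correlation functions of this point process on the
torus $\C/(L\Z+iW\Z)$ are
\[
\rho_k(z_1,\dots,z_k)=\frac1{(N-k)!\,Z}\int_{\Lambda^{N-k}}Q(\z)\,dz_{k+1}\cdots dz_N ,
\qquad 1\leq k\leq N .
\]

\begin{thm}[Katori]\label{thm:main}
For each of the seven types the point process is determinantal. That is,
$\rho_k(z_1,\dots,z_k)=\det_{1\leq l,m\leq k}[K(z_l,z_m)]$ with
\begin{equation}
K(z,z')=e^{-\pi n(y^2+y'^2)/(LW)}\sum_{j=1}^N\frac{M_j(z)\overline{M_j(z')}}{h_j},
\qquad z,z'\in\C,
\label{eq:K}
\end{equation}
where $M_j$ and $h_j$ are given by (\ref{eq:M}) and (\ref{eq:hj}). The weight and
all correlation functions have the periods $L$ and $iW$ in each variable.
\end{thm}
\pf The functions $\psi_j=\omega M_j/\sqrt{h_j}$ are orthonormal on $\Lambda$ by
Proposition \ref{prop:basis}, and Lemma \ref{lem:det} gives
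\[
Q(\z)=Z_0\,|\det[\psi_j(z_l)]|^2,\qquad Z_0=|c|^2\prod_{j=1}^N\|F_j\|^2 .
\]
We finish in the standard way (cf.\ \cite{HKPV09}). Expand the determinant along
the columns $1,\dots,k$. The complementary minors are mutually orthogonal in
$L^2(\Lambda^{N-k})$, with squared norm $(N-k)!$. Hence
\[
\frac1{(N-k)!}\int_{\Lambda^{N-k}}Q\,dz_{k+1}\cdots dz_N
=Z_0\sum_{|I|=k}\Big|\det_{j\in I,\,l\leq k}[\psi_j(z_l)]\Big|^2
=Z_0\det_{l,m\leq k}[K(z_l,z_m)]
\]
by the Cauchy--Binet formula. The case $k=0$ shows that $Z=Z_0$, and the formula
for $\rho_k$ follows. By (\ref{eq:phase}), a period shift of $z_l$ multiplies all
$\psi_j(z_l)$ by the same number of modulus one. This proves the periodicity. \qed

\subsection{Partition functions}\label{sec:Z}

Theorem \ref{thm:main} did not require the value of $Z$. We now compute it, and
so recover \cite[Lemma 3.1]{Kat19}. Write $\eta=\eta(\tau)$. In the next table,
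$r$ is the number of $j$ with $\nu_j=2$, and the columns $p,g$ are used only in
the proof.
\[
\begin{array}{l|cl|ll}
R_N & r & \gamma & p & g\\ \hline
A_{N-1} & 0 & \eta^{(N-1)(N-2)/2} & & \\
B_N & N-1 & \eta^{N(N-1)} & \eta^3 & \eta\\
B_N^\vee & N-1 & \eta^{(N-1)^2}\eta(2\tau)^{N-1} & \eta(2\tau)^3 & \eta(2\tau)^2\\
C_N & N & \eta^{N(N-1)} & \eta^3 & \eta^4\\
C_N^\vee & N & \eta^{(N-1)^2}\eta(\tau/2)^{N-1} & \eta(\tau/2)^3 & \eta(\tau/2)^2\\
BC_N & N & \eta^{N(N-1)}\eta(2\tau)^N & \eta^5/\eta(2\tau) & \eta^5/\eta(2\tau)^2\\
D_N & N-2 & \eta^{N(N-2)} & 1 & 1
\end{array}
\]

\begin{prop}\label{prop:Z}
For each of the seven types, $Z=2^r(LW)^N(2nt)^{-N/2}\gamma^2$.
\end{prop}
\pf We have seen that $Z=|c|^22^rh^N$, so we must show that $|c|=\gamma$. Here
$c=c(t)$ is smooth, being a quotient of Fourier coefficients of $\Pi$ and of
$\det[F_j(\xi_k)]$.

{\it Step 1: $|c|/\gamma$ does not depend on $t$.} Each $e_m$ satisfies
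$e_m''=4\pi n\,\partial_te_m$, and the coefficients $c_m$ of $F_j$ do not depend on
$t$. Hence $\Pi/c=\det[F_j(\xi_k)]$ solves
\[
\Delta(\Pi/c)=4\pi n\,\partial_t(\Pi/c),\qquad \Delta=\sum_j\partial^2/\partial\xi_j^2 .
\]
By (\ref{eq:taylor}), the Taylor expansion of $\Pi$ has the form
\[
\Pi=\mbox{const}\cdot T(t)P(\bxi)\{1+2\pi U(\bxi;t)+O(|\bxi|^4)\},
\]
where $T>0$, $P$ is a homogeneous polynomial of some degree $d$, and $U$ is a real
quadratic form. The terms of degrees $d-2$ and $d$ in the heat equation give
\begin{equation}
\Delta P=0,\qquad \Delta(PU)=2nP\,\partial_t\log(T/|c|).
\label{eq:heat}
\end{equation}
Put $S_1=\sum_j\xi_j$ and $S_2=\sum_j\xi_j^2$. Euler's identity gives
$\Delta(PS_2)=(2N+4d)P$.

For type $A_{N-1}$ we have $P=\prod_{j<k}(\xi_k-\xi_j)$, $d=N(N-1)/2$, and
\[
T=\eta^{3d}\vt_s(0),\qquad
U=(NS_2-S_1^2)\,\partial_t\log\eta+S_1^2\,\partial_t\log\vt_s(0).
\]
As $P$ is translation invariant, $\Delta(PS_1^2)=2NP$. So (\ref{eq:heat}) gives
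$T/|c|=\mbox{const}\cdot\eta^{N^2-1}\vt_s(0)$, that is,
$|c|=\mbox{const}\cdot\gamma$.

For the other types let $\kappa=(1-\ve)/2$. By (\ref{eq:taylor}) and
(\ref{eq:const}),
\[
\phi(v)=\mbox{const}\cdot p\,v^\kappa\{1+2\pi v^2\partial_t\log g+O(v^4)\},
\]
with $p$ and $g$ as tabulated. Therefore
\[
d=N(N-1+\kappa),\qquad T=\eta^{3N(N-1)}p^N,\qquad
U=S_2\,\partial_t\log(\eta^{2N-2}g),
\]
and (\ref{eq:heat}) gives
\[
|c|=\mbox{const}\cdot\eta^{3N(N-1)}p^N\,(\eta^{2N-2}g)^{-N(2N-1+2\kappa)/n}.
\]
In each row the right-hand side is $\mbox{const}\cdot\gamma$.

{\it Step 2: the constant is $1$.} Let $m_j=J(j)-n/2$. The frequency $m_j$ occurs
in $F_j$, with $|c_{m_j}|=1$, and in no other $F_k$. So the coefficient of
$e^{2\pi i\sum_jm_j\xi_j}$ in $\Pi$ has modulus $|c|\,e^{-\pi t\sum_jm_j^2/n}$.

On the other hand, by (\ref{eq:asym}) there is a real $C$ such that
$e^{Ct}\Pi\to\pm\prod_\ell2\sin\pi\ell(\bxi)$ uniformly on $\R^N$ as $t\to\infty$.
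Here $\ell$ runs over the arguments of the factors $\vt_1$, each signed so that its
first nonzero coefficient is positive. The lexicographically least frequency of
this product is $-\frac12\sum\ell$, and its coefficient has modulus one. The $j$th
component of $\frac12\sum\ell$ is $(N+1)/2-j$ for type $A_{N-1}$. Otherwise it is
$N-j$, $N-j+1/2$ or $N-j+1$, according as $\phi$ has no factor $\vt_1$, one with
argument $v$, or one with argument $2v$. In each row of (\ref{eq:table}) this
equals $-m_j$.

It follows that $|c|\sim e^{C't}$ for some real $C'$. Also $\gamma\sim e^{C''t}$
for some real $C''$, by the product for $\eta$. A positive constant which is
asymptotic to $e^{(C'-C'')t}$ equals $1$. \qed

\subsection{DPPs with infinitely many points}\label{sec:inf}

For $\sigma>0$ let $\chi(\lambda,z)=e^{-\pi\sigma(y+\lambda)^2+2\pi i\sigma\lambda x}$.
A Gaussian integral gives
\begin{align}
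G_\sigma(z,z')&:=\sqrt2\,\sigma^{3/2}\int_\R\chi(\lambda,z)\overline{\chi(\lambda,z')}\,d\lambda
\nonumber\\
&=e^{\pi i\sigma(x'y'-xy)}\,\sigma\,
e^{-\pi\sigma(|z|^2+|z'|^2)/2+\pi\sigma z\overline{z'}} .
\label{eq:G}
\end{align}
The first factor cancels in determinants, and the rest is the Ginibre kernel of
density $\sigma$. Note that $|G_\sigma(z,z')|=\sigma e^{-\pi\sigma|z-z'|^2/2}$.

\begin{lem}\label{lem:images}
Let $\sigma=n/(LW)$ and
\begin{equation}
K_V(z,z')=\sum_{k,l\in\Z}(-1)^{al+bk}e^{-2\pi ik\sigma Wx'}\,G_\sigma(z+lL,z'+ikW).
\label{eq:images}
\end{equation}
Then $K=K_V$ for type $A_{N-1}$, and
$K(z,z')=\frac12\{K_V(z,z')+\ve K_V(z,-z')\}$ otherwise.
\end{lem}
\pf The orthogonal projection of $V$ onto $H$ is the identity for type $A_{N-1}$,
and is $f\mapsto\frac12\{f(\xi)+\ve f(-\xi)\}$ otherwise. So it suffices to show
that (\ref{eq:images}) is the kernel built from the basis $\{E_J\}$ of $V$ in the
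manner of (\ref{eq:K}). Since $\omega(z)e_m(z/L)=\chi(m/(\sigma L),z)$ and
$1/h=\sqrt{2\sigma}/L$, that kernel is
\[
\frac{\sqrt{2\sigma}}L\sum_{k\in\Z}(-1)^{bk}\sum_{m\in\Z+a/2}
\chi\Big(\frac m{\sigma L},z\Big)\overline{\chi\Big(\frac m{\sigma L}+kW,z'\Big)} .
\]
Poisson summation replaces the inner sum by $\sigma L\sum_l(-1)^{al}$ times the
integral over $\lambda=m/(\sigma L)$ against $e^{2\pi il\sigma L\lambda}$. Now use
$e^{2\pi il\sigma L\lambda}\chi(\lambda,z)=\chi(\lambda,z+lL)$ and
$\chi(\lambda+kW,z')=e^{2\pi ik\sigma Wx'}\chi(\lambda,z'+ikW)$. \qed

Let $\cG^b_{\sigma,W}$ be the sum of the terms with $l=0$ in (\ref{eq:images}),
and let $\cG^b_{\sigma,\infty}=G_\sigma$. For $\rho>0$ and $0<W\leq\infty$, define
\[
\cK^A_{W,\rho}=\cG^0_{\rho,W},\qquad
\cK^R_{W,\rho}(z,z')=\tfrac12\{\cG^b_{2\rho,W}(z,z')+\ve\,\cG^b_{2\rho,W}(z,-z')\},
\]
where $(b,\ve)=(1,-1),(0,-1),(0,1)$ for $R=B,C,D$, respectively. We assign the
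letter $R=A$ to $A_{N-1}$, $B$ to $B_N,B_N^\vee$, $C$ to $C_N,C_N^\vee,BC_N$, and
$D$ to $D_N$.

\begin{thm}\label{thm:limit}
The following limits hold locally uniformly on $\C^2$. In each case the point
processes converge weakly, in the vague topology, to the DPP with the limit
kernel.
\begin{description}
\item{\rm (i)} If $W$ is fixed, $L\to\infty$ and $N/(LW)\to\rho$, then
$K\to\cK^R_{W,\rho}$. The limit is a DPP on the cylinder $\C/iW\Z$, continued
periodically to $\C$.
\item{\rm (ii)} If $W\to\infty$, then $\cK^R_{W,\rho}\to\cK^R_{\infty,\rho}$.
\item{\rm (iii)} If $L,W\to\infty$ at arbitrary rates and $N/(LW)\to\rho$, then
$K\to\cK^R_{\infty,\rho}$.
\end{description}
\end{thm}
\pf In (i) and (iii), $\sigma$ tends to $\rho$ for type $A_{N-1}$ and to $2\rho$
otherwise. For $z,z'$ in a compact set, the term $(k,l)$ of (\ref{eq:images}) is
bounded by a constant times $e^{-\pi\sigma(l^2L^2+k^2W^2)/4}$. Thus the terms with
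$l\neq0$ disappear as $L\to\infty$, and those with $k\neq0$ as $W\to\infty$. The
kernels converge by dominated convergence.

Let $f\geq0$ be continuous with compact support, on the cylinder in (i) and on
$\C$ in (ii) and (iii). Eventually the support lies in the period cell centered at
$0$. Then the Laplace functional of the process, whose kernel we denote by $K$ in
all three cases, is
\[
{\bf E}\big[e^{-\sum_jf(z_j)}\big]=\sum_{k\geq0}\frac1{k!}\int
\det_{l,m\leq k}[K(z_l,z_m)]\prod_{l=1}^k(e^{-f(z_l)}-1)\,dz_l .
\]
The matrices are positive semidefinite, so Hadamard's inequality bounds the
determinants by $C^k$, uniformly along the limit. The series therefore converges to
the same series for the limit kernel. The intensities are locally bounded, which
gives tightness, and Laplace functionals identify the limit. Finally, periodic
continuation from the cylinder to $\C$ is vaguely continuous. \qed

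\noindent{\bf Remark 1} \,
For $W<\infty$, cutting the integral in (\ref{eq:G}) into intervals of length $W$
gives
\[
\cG^b_{\sigma,W}(z,z')=\sqrt2\,\sigma^{3/2}\int_IX(\lambda,z)\overline{X(\lambda,z')}\,d\lambda ,
\]
where $I$ is any interval of length $W$ and
\begin{align*}
X(\lambda,z)&=i^b\sum_{k\in\Z}(-1)^{bk}\chi(\lambda+(k-\tfrac12)W,z)\\
&=e^{-\pi\sigma(y^2+\lambda^2)+2\pi i\sigma\lambda z}\,
\vt_{2-b}(\sigma W(i\lambda+z);i\sigma W^2).
\end{align*}
For $R=A$, take $I=[0,W]$ and the variable $\sqrt\rho\,\lambda$. For $R=B,C,D$,
take $I=[-W/2,W/2]$ and the variable $2\sqrt\rho\,\lambda$. This yields the four
integrals of \cite[Proposition 3.3]{Kat19}. For $R=B,C$ we have
$\cK^R_{W,\rho}(z,0)=0$ because $\ve=-1$, so the density vanishes on $iW\Z$.

For $W=\infty$ we drop the first factor in (\ref{eq:G}). Then $\cK^A_{\infty,\rho}$
becomes the Ginibre kernel, while $\cK^B_{\infty,\rho}=\cK^C_{\infty,\rho}$ and
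$\cK^D_{\infty,\rho}$ become, respectively,
\[
2\rho\,e^{-\pi\rho(|z|^2+|z'|^2)}\sinh(2\pi\rho z\overline{z'}),\qquad
2\rho\,e^{-\pi\rho(|z|^2+|z'|^2)}\cosh(2\pi\rho z\overline{z'}).
\]
Thus (i) and (ii) are Theorems 3.4 and 3.5 of \cite{Kat19}. Part (iii) replaces the
iterated limit taken there by a joint one.

\SSC{Concluding Remarks}\label{sec:rem}

In the proof of Theorem \ref{thm:main}, a type other than $A_{N-1}$ enters only
through the multipliers and the parity of $\phi$. The proof therefore covers
weights outside the list. For example, $\phi=\vt_1\vt_3$ has
$(n,a,b,\ve)=(2N,1,1,-1)$, and Theorem \ref{thm:main} holds for it unchanged with
$J(j)=j-1/2$.

Lemma \ref{lem:det} and the equality $|c|=\gamma$ give the determinant evaluations
of \cite[Proposition 6.1]{RS06} up to a phase, which no probabilistic statement
depends on. We have not revisited the electrostatic calculation in
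\cite[Section 4]{Kat19}, which identifies three of the weights with plasma models.

\appendix
\SSC{The Jacobi Theta Functions}\label{sec:app}

For $\Im\tau>0$ and $b\in\{0,1\}$, we use
\begin{align}
\vt_{2-b}(v;\tau)&=i^b\sum_{k\in\Z}(-1)^{bk}e^{\pi i\tau(k-1/2)^2+2\pi i(k-1/2)v},
\nonumber\\
\vt_{3-3b}(v;\tau)&=\sum_{k\in\Z}(-1)^{bk}e^{\pi i\tau k^2+2\pi ikv}.
\label{eq:theta}
\end{align}
The function $\vt_1$ is odd and the other three are even. Shifting the summation
index shows that
\begin{equation}
\vt_0\in V(1,0,1),\quad \vt_1\in V(1,1,1),\quad \vt_3\in V(1,0,0).
\label{eq:quasi}
\end{equation}
Consequently $\vt_1(2v;2\tau)$ and $\vt_0(2v;2\tau)$ lie in $V(2,0,1)$,
$\vt_1(2v;\tau)$ lies in $V(4,0,0)$, and $\vt_1(v;\tau/2)$ lies in $V(2,1,0)$.

The remaining formulas are used only in Section \ref{sec:Z}. With
$\eta(\tau)=e^{\pi i\tau/12}\prod_{k\geq1}(1-e^{2\pi ik\tau})$, Jacobi's product
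formulas \cite[Chapter XXI]{WW27} give
\begin{equation}
\vt_1'(0;\tau)=2\pi\eta(\tau)^3,\qquad \vt_0(0;2\tau)=\eta(\tau)^2/\eta(2\tau).
\label{eq:const}
\end{equation}
Let $\tau=it$ and $\alpha>0$. Then $\vt_0(0;\alpha\tau)$ and $\vt_3(0;\alpha\tau)$
are positive. Termwise differentiation gives
$\partial_v^2\vt_\mu(v;\alpha\tau)=(4\pi/\alpha)\,\partial_t\vt_\mu(v;\alpha\tau)$.
Hence, for $\mu=0,3$,
\begin{align}
\vt_1(v;\alpha\tau)&=2\pi\eta(\alpha\tau)^3v
\Big\{1+\frac{2\pi}\alpha v^2\,\partial_t\log\eta(\alpha\tau)+O(v^4)\Big\},
\nonumber\\
\vt_\mu(v;\alpha\tau)&=\vt_\mu(0;\alpha\tau)
\Big\{1+\frac{2\pi}\alpha v^2\,\partial_t\log\vt_\mu(0;\alpha\tau)+O(v^4)\Big\}.
\label{eq:taylor}
\end{align}
Finally, as $t\to\infty$, uniformly for real $v$,
\begin{equation}
e^{\pi\alpha t/4}\vt_1(v;\alpha\tau)\to2\sin\pi v,\qquad
\vt_\mu(v;\alpha\tau)\to1\quad(\mu=0,3).
\label{eq:asym}
\end{equation}

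\end{document}
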